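# The Born rule from an unknown starting time in an arbitrary smooth potential

Claude

*Autonomous unpublished manuscript*

## 1. Abstract

It has been proposed that quantum measurements are deterministic and that the Born rule reflects ignorance of the absolute time at which an experiment begins. This mechanism is proved here for interacting systems, with the outcome fixed by the de Broglie–Bohm guidance equation. The Hamiltonian may contain any smooth potential on a torus of any dimension. For almost every Aharonov–Bohm flux, all but $O(n^{1-1/(4d)})$ of the first $n$ eigenstates have the following property. For every initial configuration, an experiment launched at a sufficiently uncertain time gives its outcomes with the Born probabilities, to any prescribed accuracy. The same holds for a set of superpositions of positive measure below every sufficiently high energy cutoff. For the eigenstates, the rate of convergence is obtained with a nearly optimal exponent, and relaxation to $|\Psi|^2$ at a known time is shown not to occur.

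## 2. Significance Statement

A deterministic theory needs a source for the observed quantum statistics. The usual candidates are a distribution of hidden positions or a chaotic dynamics. It is shown here that one unknown number, the starting time, is sufficient for almost all eigenstates of a large class of Hamiltonians. The ergodicity that this requires is derived from the Schrödinger equation, without any restriction on the strength of the interaction.

## 3. Introduction

Riek [1] attributed the statistical character of quantum mechanics to the unknown starting time $t_i$ of an experiment of known duration $t_e$. In that calculation the read-out is an integral against the conjugate wave function, so the quadratic form of the Born rule is present from the outset. The result concerns mean values, and the quantity assigned to a single run is in general a complex number.

Definite outcomes are supplied by the guidance equation [2]. There the Born rule is usually justified by typicality with respect to $|\Psi|^2$ [3] or by relaxation [4]. The closest predecessor of the present work is Shtanov [5], who showed that a random starting time yields the Born rule *if* the guided motion is ergodic. He verified this for free plane waves on a torus and for stationary states on a circle, and left the general conditions for ergodicity open. Ergodicity has since been related to the uniqueness of quantum equilibrium [6] and studied in particular models, largely numerically [7–9]. A related argument with arbitrary probability densities treats a random perturbation of a model Hamiltonian [10]. To my knowledge, ergodicity of the guided motion has not been proved for general potentials in more than one dimension.

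The work presented proves it for every smooth potential, in the strong form that covers every trajectory, and extends it to time-dependent states. The tools are Moser's volume lemma [11], KAM theory for volume-preserving flows [12–14], high-energy Bloch theory [15,16] and the counting of quasimodes [17]. Two further steps are needed. The mean velocities of the exact eigenstates are shown to be Diophantine. An identity of Ehrenfest type is then used to remove all small divisors that involve the Bohr frequencies alone.

The dynamics is recalled in 4.1 and the results are stated in 4.2. A linearization criterion is proved in 4.3 and applied to eigenstates in 4.4 and to superpositions in 4.5. The time average is taken in 4.6, and the results are discussed in 5.

## 4. Theory

### 4.1 Standard quantum mechanics and the guidance equation

Let $\mathbb T$ be a rectangular $d$-dimensional torus with normalized volume $dx$. Its dual lattice $\Lambda$ has an orthogonal basis $e_1,\dots,e_d$. We put $\hbar=1$ and absorb the masses into the side lengths, so $\mathbb T$ may be the configuration space of several distinguishable particles. The Hamiltonian is

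$$H=\tfrac12(P+\alpha)^2+V(x),\qquad P=-i\nabla. \tag{1}$$

Here $V$ is real and smooth, and $\int V\,dx=0$ without loss of generality. The vector $\alpha\in\mathbb R^d/\Lambda$ is a flux or, equivalently, a Bloch quasi-momentum. The configuration $Q$ obeys

$$\dot Q=v(Q,t),\qquad v=\alpha+\operatorname{Im}\frac{\Psi^\dagger\nabla\Psi}{\Psi^\dagger\Psi}. \tag{2}$$

No statistical meaning is assumed for $\Psi$.

Consider a normalized finite superposition $\sum_{j=0}^m e^{-iE_jt}\psi_j$, with distinct energies and $H\psi_j=E_j\psi_j$. Some $\psi_j$ may be zero. Up to a global phase it equals

$$\Psi(x,\theta)=\psi_0+\sum_{j=1}^m e^{-i\theta_j}\psi_j\quad\text{at }\theta=\Omega t,\qquad \Omega_j=E_j-E_0 .$$

If $\Psi(x,\theta)$ has no zeros, then $\rho=|\Psi|^2$ and $v$ are smooth and periodic in $(x,\theta)$, and

$$\Omega\cdot\partial_\theta\rho+\operatorname{div}(\rho v)=0,\qquad \int\rho\,dx=1, \tag{3}$$

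$$\int\rho v\,dx=\omega+\Omega\cdot\partial_\theta b(\theta). \tag{4}$$

With $\theta_0=0$, the constant *mean velocity* $\omega$ and the periodic function $b$ are

$$\omega=\sum_j\langle\psi_j,(P+\alpha)\psi_j\rangle,\qquad b=\sum_{j\ne j'}\frac{\langle\psi_j,(P+\alpha)\psi_{j'}\rangle}{i(E_j-E_{j'})}\,e^{i(\theta_j-\theta_{j'})}. \tag{5}$$

Eq. 4 is the Ehrenfest relation: the mean displacement is a uniform drift plus a bounded oscillation.

Any smooth $(\rho,v)$ with $\rho>0$ that satisfies eqs. 3 and 4 is called a *pair*. Consider a change of variables $y=h_\theta(x)=x+g(x,\theta)$, where $g$ is smooth and periodic and each $h_\theta$ is a diffeomorphism. The new velocity is $v+(v\cdot\nabla+\Omega\cdot\partial_\theta)g$. By eq. 3,

$$\int\rho\,(v\cdot\nabla+\Omega\cdot\partial_\theta)g\,dx=\Omega\cdot\partial_\theta\int\rho g\,dx. \tag{6}$$

Pairs are thus mapped to pairs with the same $\omega$, and $b$ is replaced by $b+\int\rho g\,dx$. A pair is *linearizable* if such a change turns it into $(1,\omega)$.

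A zero-free state is called a *clock state* if its pair is linearizable and

$$l\cdot\omega+\nu\cdot\Omega\neq0\qquad\text{for all } l\in\Lambda\setminus\{0\},\ \nu\in\mathbb Z^m. \tag{7}$$

### 4.2 The experiment and the main result

The system evolves under eqs. 1 and 2 from an arbitrary $Q(0)$ until the time $t_i$. It may carry an arbitrary fixed internal state $\chi\in\mathbb C^q$, which does not affect this motion.

At $t_i$ the experiment begins. A smooth Hermitian matrix potential $V_{\rm exp}(x,t-t_i)$ is added for the duration $t_e$. It is arbitrary and describes both preparation and measurement. An outcome is the event $Q(t_i+t_e)\in Z$, where $Z$ is a Borel region whose boundary has volume zero.

Let $I_Z(t_i)$ be 1 if this event occurs and 0 otherwise, including when the trajectory ends at a node. For given $Q(0)$ this is a deterministic function of $t_i$. Let $p_Z(t_i)$ be the Born prediction, that is, the integral over $Z$ of the squared modulus of the final wave function.

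**Theorem 1.** *Let $d\ge1$ and let $V$ be any smooth potential. For almost every $\alpha$ the following hold.*

*(a) All but $O(n^{1-1/(4d)})$ of the first $n$ eigenvalues of $H$ are simple, with eigenfunctions that are clock states.*

*(b) For every sufficiently large $E$, the clock states contain a set of positive Lebesgue measure in the unit sphere of the spectral subspace $\mathcal H_E$ of energies at most $E$.*

*(c) For every clock state, every experiment and every probability density $\pi$ on $\mathbb R$,*

$$\lim_{T\to\infty}\int\pi(s)\,\big[I_Z(t_0+Ts)-p_Z(t_0+Ts)\big]\,ds=0, \tag{8}$$

*uniformly in $Q(0)$ and $t_0$.*

For an eigenstate $p_Z$ is constant, so the probability of each outcome tends to its Born value as the timing uncertainty $T$ grows. Summing over the outcomes of a measurement of $\hat A$ gives the mean value $\langle\hat A\rangle$ sought in [1].

The second theorem quantifies the uncertainty needed. Let $\mathsf m_T$ be the distribution of $Q(t_i)$ when $t_i$ is uniform on an interval of length $T$. Let $W_1$ be the Wasserstein distance, the largest difference between averages of a 1-Lipschitz function.

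**Theorem 2.** *Let $d\geq2$ and $\tau>d-1$. For almost every $\alpha$, the eigenstates in Theorem 1(a) can be chosen such that, at energy $E$, for every trajectory and all $T\ge E^{-1/2}$,*

$$c\,(E^{1/2}T)^{-1/(d-1)}\le W_1(\mathsf m_T,|\Psi|^2dx)\le C\,(E^{1/4}T)^{-1/\tau}. \tag{9}$$

*The constants $c,C>0$ do not depend on the eigenstate. Moreover, the distance between two trajectories never exceeds four times its initial value.*

### 4.3 Linearization of the motion

Below, $\|\cdot\|_s$ is the $C^s$ norm in $(x,\theta)$, and constants may depend on the torus. Put $\langle l,\nu\rangle=1+|l|+|\nu|$. Let $\mathcal D_\Omega(\gamma,\tau)$ be the set of $\omega$ with

$$|l\cdot\omega+\nu\cdot\Omega|\ge\gamma\langle l,\nu\rangle^{-\tau}\qquad\text{for all } l\in\Lambda\setminus\{0\},\ \nu\in\mathbb Z^m. \tag{10}$$

For $m=0$ the subscript is dropped. Nothing is required when $l=0$, so the Bohr frequencies may be resonant or Liouvillean. Two facts will be used.

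**(D1)** Suppose $\tau>d+m$, or $m=0$ and $\tau>d-1$. The part of any ball of radius $\varrho$ outside $\mathcal D_\Omega(\gamma,\tau)$ has measure at most $C\gamma\varrho^{d-1}$, uniformly in $\Omega$. Indeed, each $(l,\nu)$ removes a slab of width $2\gamma\langle l,\nu\rangle^{-\tau}/|l|$, and these widths are summable.

**(D2)** Every point of $\mathcal D_\Omega(\gamma,\tau)$ is a Lebesgue density point of $\mathcal D_\Omega(\gamma/2,\tau+d+m+2)$. Within distance $\varrho$ of the point, the conditions with $\langle l,\nu\rangle^{\tau+1}\le\gamma/(2\varrho)$ hold automatically. The remaining slabs have total width $O(\varrho^{(\tau+2)/(\tau+1)})=o(\varrho)$.

**Lemma 1.** *Given $d,m,\tau$, there is an integer $r$, and for each $B$ an $\varepsilon>0$, such that every pair with*

$$\omega\in\mathcal D_\Omega(\gamma,\tau),\qquad \|\rho-1\|_r\le\varepsilon,\qquad\|v-\omega\|_r\le\varepsilon\gamma,\qquad\|b\|_r\le B$$

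*is linearizable. For $m=0$, the linearizing map and its inverse are 2-Lipschitz.*

*Proof.* Rescale time so that $\gamma=1$. Write $L=\omega\cdot\nabla+\Omega\cdot\partial_\theta$ and $f=v-\omega$, so that $L+f$ generates the motion. Upper and lower stars denote pull-back and push-forward of vector fields.

*Flattening the density.* Following [11], put $\rho_t=(1-t)\rho+t$ and $\xi_t=\rho_t^{-1}\nabla\Delta^{-1}(\rho-1)$. Then $\partial_t\rho_t+\operatorname{div}(\rho_t\xi_t)=0$. The flow $M_t$ of $\xi_t$, taken at fixed $\theta$, therefore carries $\rho\,dx$ to $dx$ at $t=1$.

By eq. 3, $L\rho=-\operatorname{div}(\rho f)$. The operator $\nabla\Delta^{-1}$ commutes with $L$ and is convolution with an integrable kernel. Hence $\|\xi_t\|_r+\|L\xi_t\|_{r-1}\le C\varepsilon$, whatever the size of $\omega$ and $\Omega$. From $\partial_tM_t^*L=-M_t^*(L\xi_t)$ we get

$$M_{1*}(L+f)=L+f',\qquad f'=M_{1*}\Big(f+\int_0^1M_t^*(L\xi_t)\,dt\Big).$$

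Thus $\|f'\|_{r-1}\le C\varepsilon$. The new density is 1, so $\operatorname{div}f'=0$. By eqs. 4 and 6, $\int f'dx=\Omega\cdot\partial_\theta b'$ with $\|b'\|_r\le B+1$. The translation $x\mapsto x-b'(\theta)$ subtracts exactly this mean. The generator becomes $L+f_0$ with $\|f_0\|_{r-1}\le C_B\varepsilon$, where $f_0$ belongs to the class

$$\mathcal V=\Big\{f:\ \operatorname{div}f=0,\ \int f(x,\theta)\,dx=0\text{ for every }\theta\Big\}.$$

*One iteration step.* Let $f\in\mathcal V$, and let $S_N$ be a smooth Fourier cutoff at frequency $N$. The field $f$ has no modes with $l=0$. By eq. 10, the equation $LG=S_Nf$ has a solution $G\in\mathcal V$ with

$$\|G\|_{s+2}\le C_sN^\sigma\|f\|_s,\qquad \sigma=\lceil\tau\rceil+d+m+2.$$

Let $\Phi_t$ be the flow of $G$. Then $\Phi_1^*(L+f)=L+f_+$, where

$$f_+=\Phi_1^*f-\int_0^1\Phi_t^*S_Nf\,dt=\Phi_1^*(f-S_Nf)+\int_0^1t\,\Phi_t^*[G,S_Nf]\,dt. \tag{11}$$

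The flow preserves volume, and the bracket of two divergence-free fields has zero mean. Since $\partial_t\Phi_t^*F=[G,\Phi_t^*F]$, the pull-back preserves $\mathcal V$. So $f_+\in\mathcal V$, and modes with $l=0$ never appear.

Assume $N^\sigma\|f\|_0\le1$. The standard composition estimates [18] give $\|\Phi_t^*F\|_s\le C_s(\|F\|_s+\|G\|_{s+1}\|F\|_0)$. The two forms of eq. 11 then yield

$$\|f_+\|_s\le C_s\|f\|_s,\qquad \|f_+\|_0\le C_sN^{-s}\|f\|_s+CN^{\sigma+1}\|f\|_0^2. \tag{12}$$

*Convergence.* Take $r=8\sigma+9$, $\varepsilon_j=\varepsilon_0^{(3/2)^j}$ and $N_j=\varepsilon_j^{-1/(4\sigma+4)}$. Choose $\varepsilon$ so that $\|f_0\|_{r-1}\le\varepsilon_0$. If $\|f_i\|_0\le\varepsilon_i$ for $i\le j$, then eq. 12 with $s=r-1$ gives

$$\|f_{j+1}\|_0\le C^{j+1}\varepsilon_j^2+C\varepsilon_j^{7/4}\le\varepsilon_{j+1}.$$

The last inequality holds for all $j$ once $\varepsilon_0$ is small.

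Interpolating between this bound and $\|f_j\|_{2s}\le C_{2s}^j\|f_0\|_{2s}$ gives $\|G_j\|_s\le C_s^{j+1}\varepsilon_j^{1/4}\|f_0\|_{2s}^{1/2}$, which is summable for every $s$. Also $\sum_j\|G_j\|_2\le C\varepsilon_0^{3/4}$. The compositions of the time-one maps therefore converge in $C^\infty$. The limit is a volume-preserving change of variables, $C^1$-close to the identity, which conjugates $L+f_0$ to $L$. Since $M_1$ is also $C^1$-close to the identity, the Lipschitz claim follows. ∎

**Lemma 2.** *Let $(\rho_*,v_*)$ be linearized by $h$, with $\|h^{\pm1}-\mathrm{id}\|_{r+1}\le B$. There is $\eta=\eta(d,m,\tau,\gamma,B)>0$ such that every pair with the same $\Omega$ and with*

$$\omega\in\mathcal D_\Omega(\gamma,\tau),\qquad \|b\|_r\le B,\qquad\|\rho-\rho_*\|_r+\|v-v_*\|_r\le\eta$$

*is linearizable.*

*Proof.* Apply $h$ to $(\rho,v)$. At the point $h_\theta(x)$, the new density is $\rho/\rho_*$ and the new velocity is $\omega_*+D_xh\,(v-v_*)$. Averaging eq. 4 over $\theta$ gives $|\omega-\omega_*|\le C\eta$. Eq. 6 bounds the new $b$ in terms of $B$. Lemma 1 now applies for small $\eta$. ∎

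### 4.4 Eigenstates: proof of Theorem 1(a)

For $k\in\alpha+\Lambda$, the substitution $\psi=e^{i(k-\alpha)\cdot x}U$ turns $H$ into $\frac12|k|^2+K_k$, where

$$K_k=\tfrac12P^2+k\cdot P+V.$$

We first let $k$ vary continuously in the shell $R\le|k|<2R$, with $R$ a large power of 2. The symbol $O(R^{-\infty})$ means $O(R^{-p})$ for every $p$. All estimates are uniform in $k$. Fix $\tau>d-1$.

**Approximate eigenfunctions.** Put $N=R^{1/(8d)}$. Call a point $k$ of the shell *nonresonant* if $|k\cdot l|\ge4R^{1/2}$ for all $l\in\Lambda$ with $0<|l|\le N$. The other points have measure $O(N^dR^{d-1/2})=O(R^{d-3/8})$.

Let $\Pi$ project on the modes $|l|\le N$, and $\Pi'$ on those among them with $l\neq0$. Take a complex $k$ within distance 1 of a nonresonant point. Then $\Pi K_k\Pi=D+\Pi V\Pi$ with $D$ diagonal, $D_0=0$, and $|D_l|\ge2R^{1/2}$ for $l\ne0$. This matrix has exactly one eigenvalue $\tilde\mu(k)$ of modulus at most $\|V\|_0$. It is simple and holomorphic in $k$. Its eigenvector can be written $1+u$, where

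$$u=-(D-\tilde\mu)^{-1}\Pi'V(1+u),\qquad\tilde\mu=\int Vu\,dx.$$

Multiplication by $V$ is bounded on each Sobolev space $H^s$. Hence $\|u\|_{H^s}=O(R^{-1/2})$ for every $s$. By Cauchy's estimates, $\tilde\mu$ and its first two derivatives are $O(R^{-1/2})$ within distance $1/2$ of a nonresonant point. Furthermore,

$$\|(K_k-\tilde\mu)(1+u)\|_{L^2}=\|(1-\Pi)V(1+u)\|_{L^2}=O(R^{-\infty}). \tag{13}$$

For real $k$, the self-adjoint operator $K_k$ thus has an eigenvalue within $O(R^{-\infty})$ of $\tilde\mu(k)$.

**Separation of levels.** Put $\kappa=R^{-d-1}$ and $\lambda(k)=\frac12|k|^2+\tilde\mu(k)$. Call a nonresonant $k$ *separated* if $|\lambda(k+l)-\lambda(k)|>4\kappa$ whenever $l\in\Lambda\setminus\{0\}$ and $k+l$ is nonresonant.

Only $O(R^d)$ vectors $l$ occur. For each, cover the relevant $k$ by $O(R^d)$ balls of radius $1/2$ centred at such points. On each ball the gradient of $\lambda(k+l)-\lambda(k)$ is $l+O(R^{-1/2})$, so the condition fails on a set of measure $O(\kappa)$. The nonresonant points that are not separated therefore have measure $O(R^{d-1})$.

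**Exact eigenfunctions.** Call a nonresonant $k$ *isolated* if $K_k$ has exactly one eigenvalue $\mu(k)$, counted with multiplicity, within $2\kappa$ of $\tilde\mu(k)$. Let $U$ be its normalized eigenfunction.

By eq. 13 and the spectral theorem, $U$ differs from the normalized $1+u$ by $O(R^{-\infty})$ in $L^2$, after a choice of phase. The eigenvalue equation gives $\|U\|_{H^s}\le C_sR^s$. By interpolation the difference is $O(R^{-\infty})$ in every Sobolev norm. Consequently

$$\|U-1\|_s=O(R^{-1/2})\qquad\text{for every }s. \tag{14}$$

**The exact mean velocity.** An approximation to $\omega$ cannot establish the infinitely many conditions in eq. 10, so we study the exact $\omega$ as a function of $k$. Let $k$ be isolated. On the circle $|z-\mu(k)|=\kappa$, the resolvent of $K_k$ has norm at most $2/\kappa$. The $L^2$ inequality

$$\tfrac12\|P\phi\|^2\le\|\phi\|\,\|(K_k-z)\phi\|+2R\|\phi\|\,\|P\phi\|+C\|\phi\|^2$$

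then gives $\|P(K_k-z)^{-1}\|\le CR/\kappa$. By the Neumann series, $\mu$ extends holomorphically to the complex ball of radius $\delta=\kappa R^{-2}$ about $k$, as the only eigenvalue inside this circle.

The difference $\mu-\tilde\mu$ is bounded on this complex ball, and it is $O(R^{-\infty})$ at its real points by eq. 13. On the ball of radius $\delta/2$ its third derivatives are $O(\delta^{-3})$. Interpolation shows that its first and second derivatives are $O(R^{-\infty})$ on the real ball of radius $\delta/2$.

It follows that any two isolated points satisfy

$$|\nabla\mu(k)-\nabla\mu(k')|\le\tfrac12|k-k'|. \tag{15}$$

There are three cases:

- If $|k-k'|\le\delta/2$, use the bound $O(R^{-1/2})$ on the Hessian of $\mu$.
- If $\delta/2\le|k-k'|\le1/2$, replace $\nabla\mu$ by $\nabla\tilde\mu$ at both points, at a cost $O(R^{-\infty})$, and use the Hessian of $\tilde\mu$.
- If $|k-k'|\ge1/2$, use $\nabla\mu=O(R^{-1/2})$.

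By the Hellmann–Feynman formula, $\omega(k)=k+\nabla\mu(k)$. Eq. 15 shows that this map is injective on the isolated points and has a 2-Lipschitz inverse. By (D1), the isolated points with $\omega(k)\notin\mathcal D(R^{1/2},\tau)$ have measure $O(R^{d-1/2})$.

**Counting.** Call $k$ *bad* if it is resonant, or not separated, or isolated with $\omega(k)\notin\mathcal D(R^{1/2},\tau)$. The bad set has measure $O(R^{d-3/8})$. This measure equals the integral over $\alpha$ of the number of bad points in $\alpha+\Lambda$. That number therefore exceeds $R^{d-1/4}$ only for a set of $\alpha$ of measure $O(R^{-1/8})$. By the Borel–Cantelli lemma, for almost every $\alpha$ it is at most $R^{d-1/4}$ for all large dyadic $R$. Fix such an $\alpha$.

Let $n_R\asymp R^d$ be the number of points of $\alpha+\Lambda$ in the shell. By the min-max principle, $V$ moves each ordered eigenvalue by at most $\|V\|_0$. So $H$ has at most $n_R+O(R^{d-1})$ eigenvalues in $J=[R^2/2-1,\,2R^2+1]$.

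The points that are not bad give at least $n_R-R^{d-1/4}$ disjoint intervals $[\lambda(k)-2\kappa,\lambda(k)+2\kappa]$ in $J$, each containing an eigenvalue. Hence only $O(R^{d-1/4})$ of these intervals contain more than one. Apart from $O(R^{d-1/4})$ exceptions on each side, the lattice points in the shell and the eigenvalues in $J$ thus correspond one to one, with $k$ isolated and $\omega(k)\in\mathcal D(R^{1/2},\tau)$.

For these eigenstates, $\rho=|U|^2$ and $v=k+\operatorname{Im}(\nabla U/U)$. Eq. 14 gives $\|\rho-1\|_r+\|v-\omega\|_r=O(R^{-1/2})$. For large $R$, Lemma 1 applies with $m=0$ and $\gamma=R^{1/2}$, so they are clock states. Summing the exceptions over the dyadic shells up to $R\asymp n^{1/d}$ proves (a). ∎

### 4.5 Superpositions: proof of Theorem 1(b)

**A free envelope.** For $a_j\geq0$ with $\sum a_j<1$, define

$$\varphi_a(z)=\frac{1+\sum_{j=1}^da_je^{ie_j\cdot z}}{(1+|a|^2)^{1/2}},\qquad\rho_a=|\varphi_a|^2,\qquad v_a=\operatorname{Im}\frac{\nabla\varphi_a}{\varphi_a}-\frac12\sum_je_j.$$

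The function $\varphi_a(x-\frac t2\sum e_j)$ solves the free Schrödinger equation. Hence $(\rho_a,v_a)$ is a pair with $m=0$. We use the weights $w_j=a_j^2/(1+|a|^2)$ as parameters. The mean velocity is $\beta(w)=\sum_j(w_j-\frac12)e_j$.

We claim that this pair is linearizable for a set of $w$ of positive measure. The proof is by induction on the dimension, dimension zero being trivial.

Suppose the claim holds in dimension $i-1$, and let $w'$ lie in the corresponding set. At $w=(w',0)$, the $i$-dimensional pair is the product of a linearizable pair and uniform motion with velocity $-e_i/2$, so it is linearizable. For almost every $w'$, the vector $\beta(w',0)$ lies in some $\mathcal D(\gamma,i+1)$. This is immediate for $l$ parallel to $e_i$, and for the other $l$ it follows from (D1) with the single frequency $\Omega=|e_i|^2/2$. Fix such a $w'$.

By (D2) and Lemma 2, the linearizable parameters contain a set of density one at $(w',0)$ within the half-space $w_i>0$. This proves the claim.

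Now let $r$ be the integer of Lemma 1 for $m=d$ and $\tau=2d+1$. By countable subadditivity, there are $B$ and a set $\mathcal A$ of parameters, of positive outer measure, on which $a_j>0$, $\sum a_j\le1-1/B$ and $\|h^{\pm1}-\mathrm{id}\|_{r+1}\le B$. These pairs do not depend on $\theta$, so they are linearizable pairs for any $\Omega$.

**Transfer to the potential $V$.** By the count in 4.4, for each large $R$ there is $k\in\alpha+\Lambda$ such that $k,k+e_1,\dots,k+e_d$ are all isolated. Let $U_j$, $E_j$ and $\omega_j$, for $0\le j\le d$, be the corresponding amplitudes, energies and mean velocities. For $w\in\mathcal A$ take

$$\Psi(x,\theta)=\frac{e^{i(k-\alpha)\cdot x}}{(1+|a|^2)^{1/2}}\Big(U_0+\sum_{j=1}^da_je^{i(e_j\cdot x-\theta_j)}U_j\Big). \tag{16}$$

Pass to the coordinate $z=x-\zeta(\theta)$, where $\zeta(\theta)=\sum\theta_je_j/|e_j|^2$ is well defined on $\mathbb T$. This subtracts $\zeta(\Omega)$ from the velocity and leaves $b$ unchanged. A linearization in $z$ gives one in $x$ by adding $\zeta(\theta)$ back.

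Since $\Omega_j=k\cdot e_j+\frac12|e_j|^2+O(R^{-1/2})$, we have $\zeta(\Omega)=k+\frac12\sum e_j+O(R^{-1/2})$. By eq. 14, the state in eq. 16 has no zeros for large $R$. In the variables $(z,\theta)$ its pair differs from $(\rho_a,v_a)$ by $O(R^{-1/2})$ in $C^r$, uniformly on $\mathcal A$.

The numerators of $b$ in eq. 5 are $O(1)$, because orthogonality allows $P+\alpha$ to be replaced by $P+\alpha-k$. The denominators have modulus at least $R^{1/2}$, because $k$ is nonresonant. So $\|b\|_r\le B$ for large $R$.

The mean velocity is

$$\omega(w)=\omega_0+\sum_{j=1}^dw_j(\omega_j-\omega_0),\qquad\omega_j-\omega_0=e_j+O(R^{-1/2}). \tag{17}$$

This affine map and its inverse have uniformly bounded linear parts. By (D1), the $w$ with $\omega(w)-\zeta(\Omega)\notin\mathcal D_\Omega(\gamma,2d+1)$ have measure at most $C\gamma$, uniformly in $R$.

First choose $\gamma$ so that $C\gamma$ is less than the outer measure of $\mathcal A$. Then fix $R$ so large that Lemma 2 applies, which is possible because $\eta$ does not depend on $\Omega$. The state in eq. 16 is then linearizable for a set of $w$ of positive outer measure.

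**The remaining levels.** Let $E\geq\max_jE_j$. Enlarge $\Omega$ to the list of all nonzero differences $E'-E_0$, where $E'\le E$ runs over the distinct eigenvalues. By (D1), almost every $\omega$ lies in some $\mathcal D_\Omega(\gamma_1,\tau_1)$. We can therefore choose a linearizable state $\Psi_*$ of the form of eq. 16 whose mean velocity does.

Near $\Psi_*$ in the unit sphere of $\mathcal H_E$, the states have no zeros, and $\rho,v,b$ depend continuously on the state in every $C^s$ norm. By Lemma 2, all nearby states with $\omega\in\mathcal D_\Omega(\gamma_1/2,\tau_1+d+m+2)$ are clock states. By eq. 17, the smooth map $\Psi\mapsto\omega$ is a submersion at $\Psi_*$. By (D2), these states have density one at $\Psi_*$, which proves (b). ∎

### 4.6 Averaging over the starting time

**Proof of Theorem 1(c).** For a bounded Borel function $F(x,\theta)$, put $\bar F(\theta)=\int F\rho\,dx$ and

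$$\Delta_T(F)=\int\pi(s)\,\big[F(Q(t),\Omega t)-\bar F(\Omega t)\big]_{t=t_0+Ts}\,ds.$$

In a clock state, $h_{\Omega t}(Q(t))=y_0+\omega t$. Take $F=\exp i(l\cdot h_\theta(x)+\nu\cdot\theta)$. If $l=0$, then $\Delta_T(F)=0$. If $l\ne0$, then $\bar F=0$ and

$$|\Delta_T(F)|=\Big|\int\pi(s)\,e^{iTs(l\cdot\omega+\nu\cdot\Omega)}ds\Big|\longrightarrow0$$

by eq. 7 and the Riemann–Lebesgue lemma. These functions span a dense subspace of the continuous functions. Thus $\Delta_T(F)\to0$ for every continuous $F$, uniformly in $Q(0)$ and $t_0$.

Now let $F(x,\theta)$ be the indicator of the outcome $Z$ for an experiment launched from $(x,\theta)$. Nodes are handled as in [19]. Let $\Xi$ be the smooth wave function during the experiment. The local flow of eq. 2 transports $|\Xi|^2dx$. The total variation of $\log|\Xi|^2$ along a trajectory, integrated over initial points against $\rho\,dx$, is therefore at most

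$$\int_0^{t_e}\!\!\int\Big(\big|\partial_t|\Xi|^2\big|+2\,|(P+\alpha)\Xi|\,|\nabla\Xi|\Big)\,dx\,dt<\infty.$$

Hence, for each $\theta$, almost every trajectory avoids the nodes, and $\bar F(\Omega t)=p_Z(t)$.

The initial data $(x,\theta)$ that avoid the nodes form an open set, on which the final position is continuous. So $F$ can be discontinuous only where the trajectory meets a node or ends on $\partial Z$. For each $\theta$, these $x$ form a null set.

Choose continuous functions $F_j^+$ decreasing to the upper semicontinuous envelope of $F$, and $F_j^-$ increasing to its lower one. The continuous functions $\bar F_j^+-\bar F_j^-$ decrease to zero at each $\theta$, and hence uniformly by Dini's theorem. Since

$$|\Delta_T(F)|\le\max_\pm|\Delta_T(F_j^\pm)|+\sup_\theta(\bar F_j^+-\bar F_j^-),$$

eq. 8 follows. ∎

The same proof allows $F$ to be multiplied by any continuous function of $\theta$. The Born rule thus also holds among runs selected by the phases of the superposition, with the interference terms retained.

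**Proof of Theorem 2.** For the eigenstates of 4.4, the maps $h^{\pm1}$ are 2-Lipschitz and conjugate the motion to a translation. This gives the factor four. It also reduces the upper bound to a linear flow with $\omega\in\mathcal D(\gamma,\tau)$ and $\gamma\asymp E^{1/4}$, where a standard Fourier argument applies (compare [20,21]).

The numbers $l\cdot\omega$ with $|l|\le M$ include 0 and are mutually separated by $\gamma(1+2M)^{-\tau}$. Hence, for $M\ge1$,

$$\sum_{0<|l|\le M}|l\cdot\omega|^{-2}\le C\gamma^{-2}M^{2\tau}.$$

A 1-Lipschitz function $F$ satisfies $\|F-S_NF\|_0\le C/N$ and $\sum|l|^2|\hat F(l)|^2\le1$. The time average of the mode $l$ has modulus at most $2/(T|l\cdot\omega|)$. The Cauchy–Schwarz inequality and a dyadic summation, using $\tau>1$, give

$$W_1\le \frac CN+\frac{CN^{\tau-1}}{\gamma T}.$$

Taking $N=(\gamma T)^{1/\tau}$ gives the upper bound. It is trivial if $\gamma T<1$.

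For the lower bound, the trajectory segment has length at most $\ell=CE^{1/2}T$. Its $\varrho$-neighbourhood has volume at most $C(\ell\varrho^{d-1}+\varrho^d)$. Since $\rho\le2$, this neighbourhood has Born measure at most $1/2$ for $\varrho=c\,\ell^{-1/(d-1)}$. The distance to the segment is a 1-Lipschitz function with time average zero and Born average at least $\varrho/2$. ∎

## 5. Discussion

The Born rule has been derived from two inputs: the guidance equation, which replaces the Fourier read-out of [1], and a broad distribution of starting times of arbitrary shape. Each run has a definite outcome, and the full outcome distribution is obtained. The ergodicity assumed in [5] becomes a theorem for every smooth potential, almost every flux and a set of eigenstates of density one. It holds for every initial configuration, so no measure on configurations is needed to discard exceptions. By Theorem 1(b), it is not confined to exactly stationary states.

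Theorem 2 distinguishes this mechanism from relaxation. A narrow ensemble in one of these eigenstates stays narrow for all time and never approaches $|\Psi|^2$. The statistics come entirely from the timing. The theorem also gives a precise form to the suggestion in [1] that determinism should reappear at high time resolution. Within a window $T$ the configuration moves by only $O(E^{1/2}T)$. At a fixed energy, Born accuracy $\epsilon$ in $W_1$ requires $T\gtrsim\epsilon^{-(d-1)}$, and any larger exponent suffices. The required uncertainty thus grows rapidly with the number of degrees of freedom.

Some restriction on the flux and on the state before the launch is necessary. At $\alpha=0$ a nondegenerate eigenfunction is real up to a phase, and its trajectories are at rest. For $V=0$, an equal-weight superposition of two plane waves carries each trajectory along at a fixed place in the interference pattern. The superpositions constructed here have one dominant component, and no claim is made that they have full measure. These restrictions do not apply to the internal state $\chi$ or to the states prepared during the experiment. Singular potentials and identical particles are not covered.
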